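\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\gz}{\mathfrak z}
\newcommand{\be}{\mathbf e}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Niemeier faces of $\Phi_{12}$ from its Leech face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko showed that the Fourier--Jacobi expansion of the Borcherds form
$\Phi_{12}$ at each of the $23$ Niemeier cusps begins with the Weyl--Kac
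denominator of an affine Lie algebra. We deduce this directly from the product
which defines $\Phi_{12}$ at the Leech cusp. An extremal choice of the Weyl
vector gives the leading coefficient up to a monomial. The substitution
$\tau\mapsto-1/\tau$ then determines both the monomial and the order of
vanishing.
\end{abstract}

\maketitle

\section{The form $\Phi_{12}$ and the denominators of affine Lie algebras}

Feingold and Frenkel \cite{FF} asked how hyperbolic Kac--Moody algebras, affine
Lie algebras and Siegel modular forms fit together. Gritsenko \cite{G1},
\cite{G2} gave an answer for the fake monster Lie algebra \cite{B2}, whose
denominator is the modular form $\Phi_{12}$. He found that $23$ affine
denominators occur as leading Fourier--Jacobi coefficients of this one function
(Theorem \ref{thm-main} below).

His proof attaches a new automorphic product to every Niemeier lattice. It uses
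the lifting theorem of \cite{B4}, an identity for the coefficients of Jacobi
forms of weight $0$, Hecke operators and generators of the orthogonal group. The
product is then identified with $\Phi_{12}$ by its divisor and the Koecher
principle. Kudla \cite{Ku} obtained the same expansions, up to scalars of
absolute value one, by evaluating the regularized theta integral near a
one-dimensional cusp. The result has been extended to other reflective forms in
\cite{GN}, \cite{DSW} and \cite{SWW}.

Here we show that the definition of $\Phi_{12}$ at the Leech cusp, which is also
the starting point of \cite{G1}, is enough. We construct no further automorphic
product, and we use neither the divisor of $\Phi_{12}$, nor a formula for Weyl
vectors, nor the structure theory of Niemeier lattices.

\smallskip

Let $N$ be an even unimodular positive definite lattice of rank $24$ with scalar
product $(\,,)$, and let $R=\{v\in N\mid (v,v)=2\}$ be its root system. We put
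$$
M=U\oplus N(-1),\qquad L=U\oplus M\cong II_{2,26},
$$
where $U$ is the hyperbolic plane. We use coordinates on $L\otimes\CC$ in which
$$
\ip xx=2x_1x_4+2x_2x_3-(\gz,\gz),\qquad x=(x_1,x_2,\gz,x_3,x_4),\quad
\gz\in N\otimes\CC,
$$
and $M$ is given by the three middle entries. Let $V^+\subset M\otimes\RR$ be
the cone of vectors of positive norm with $x_2,x_3>0$. The tube domain and its
embedding in $L\otimes \CC$ are
$$
\cH(N)=\{Z=(\omega,\gz,\tau)\in M\otimes\CC\mid \Im Z\in V^+\},\qquad
\pr(Z)=\bigl(-\tfrac12\ip ZZ,\omega,\gz,\tau,1\bigr).
$$
The set $\cD^\bullet=\CC^*\cdot\pr(\cH(N))$ is one of the two components of
$\{x\mid \ip xx=0,\ \ip x{\bar x}>0\}$, and $\Orth^+(L)$ is its stabilizer in
$\Orth(L)$. A {\it modular form of weight $12$ and character $\det$} is a
holomorphic function $F$ on $\cD^\bullet$ such that
$$
F(tx)=t^{-12}F(x)\quad(t\in\CC^*),\qquad
F(gx)=\det(g)F(x)\quad(g\in\Orth^+(L)).
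$$
We write $F(Z)$ for $F(\pr(Z))$.

For $n,m\in\ZZ$ and $\ell\in N$ we denote the vector $(n,-\ell,m)\in M$ by
$[n,\ell,m]$. If $\alpha=[n,\ell,m]$, then $\ip\alpha\alpha=2nm-(\ell,\ell)$ and
$$
\be^\alpha:=e^{2\pi i\ip\alpha Z}=q^nr^\ell s^m,\qquad
q=e^{2\pi i\tau},\quad r^\ell=e^{2\pi i(\ell,\gz)},\quad s=e^{2\pi i\omega}.
$$
Vectors of norm $-2$ are called {\it roots} of $M$. Let
$\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ and
$$
\eta(\tau)^{-24}=\sum_{n\in\ZZ}c(n)q^n=q^{-1}+24+324q+\dots.
$$
For a primitive isotropic vector $\rho\in M\cap\overline{V^+}$ which is
orthogonal to no root, we set
\begin{gather*}
\Delta_+(\rho)=\{\alpha\in M\mid \ip\alpha\alpha=-2,\ \ip\alpha\rho>0\}
\cup\bigl(M\cap\overline{V^+}\setminus\{0\}\bigr),\\
P_\rho=\be^\rho\prod_{\alpha\in\Delta_+(\rho)}
(1-\be^\alpha)^{c(\ip\alpha\alpha/2)}.
\end{gather*}
The Leech lattice $\Lambda$ has no vectors of norm $2$, so for $N=\Lambda$ the
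vector $\rho_0=[1,0,0]$ is of this kind. The following statement defines
$\Phi_{12}$, and it is all that we assume about this function.

\begin{theorem}[Borcherds {\cite[\S 10]{B3}}]\label{thm-B}
For $N=\Lambda$, the series obtained by multiplying out $P_{\rho_0}$ is the
Fourier expansion of a modular form $\Phi_{12}$ of weight $12$ and character
$\det$.
\end{theorem}

On $\Delta_+(\rho_0)$ the linear form $n+2m$ is positive and takes each value
finitely often. Thus every monomial receives only finitely many contributions
from the product, and the factors may be regrouped freely.

Now let $N$ be arbitrary. An indefinite even unimodular lattice is determined by
its signature \cite[Ch.~V]{Se}, so there is an isometry
$U\oplus\Lambda(-1)\cong M$. After composing it with $-1$ if necessary, we may
assume that it matches the cones $V^+$. We extend it by the identity on the
other copy of $U$, and use it to regard $\Phi_{12}$ as a function on $\cH(N)$
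and $\rho_0$ as a vector of $M$. The definition of $P_\rho$ involves no
coordinates, so we still have $\Phi_{12}=P_{\rho_0}$, although the new
coordinates of $\rho_0$ are unknown. Any other identification of the lattices of
signature $(2,26)$ and their domains differs from this one by an element of
$\Orth^+(L)$, and changes $\Phi_{12}$ at most by a sign.

The one-dimensional cusp defined by $N$ is approached as $\Im\omega\to\infty$.
The {\it Fourier--Jacobi expansion} at this cusp is
$$
\Phi_{12}(Z)=\sum_m\varphi_m(\tau,\gz)\,s^m,
$$
with $\varphi_m$ holomorphic on $\HH\times(N\otimes\CC)$. The {\it order of
vanishing} along the cusp is the least $m$ with $\varphi_m\ne0$.

It remains to introduce the affine denominator. Let
$$
\vartheta(\tau,z)=q^{1/8}e^{\pi iz}\prod_{n\ge1}
(1-q^{n-1}e^{-2\pi iz})(1-q^ne^{2\pi iz})(1-q^n)
$$
be the odd Jacobi theta function. For a system of positive roots $R_+\subset R$
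we put
$$
\psi_R(\tau,\gz)=\eta(\tau)^{24}\prod_{v\in R_+}
\frac{\vartheta(\tau,(v,\gz))}{\eta(\tau)},\qquad
\rho_R=\frac12\sum_{v\in R_+}v.
$$
Inserting the products for $\vartheta$ and $\eta$ gives
\begin{equation}\label{eq-psi}
\psi_R=q^{1+|R|/24}\,r^{\rho_R}\prod_{v\in R_+}(1-r^{-v})
\prod_{n\ge1}\Bigl((1-q^n)^{24}\prod_{v\in R}(1-q^nr^v)\Bigr),
\end{equation}
which converges absolutely and locally uniformly on $\HH\times(N\otimes\CC)$.
When $R$ has rank $24$, this is the Weyl--Kac denominator function of the affine
Lie algebra $\hat{\mathfrak g}(R)$ (see \cite{KP}).

\begin{theorem}[Gritsenko {\cite[Theorem 1.2]{G1}}]\label{thm-main}
Suppose that $R\ne\emptyset$. Then $R$ has rank $24$, its irreducible components
have a common Coxeter number $h$, and
$$
\Phi_{12}(Z)=\pm\,\eta(\tau)^{24}\prod_{v\in R_+}
\frac{\vartheta(\tau,(v,\gz))}{\eta(\tau)}\;s^{h}+O(s^{h+1})
$$
on $\cH(N)$. Thus the order of vanishing of $\Phi_{12}$ along the cusp of $N$ is
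$h$, and its leading coefficient is the denominator of $\hat{\mathfrak g}(R)$,
with a sign depending on $R_+$.
\end{theorem}

In \S 2 we show that the modular inversion does not allow $\psi_R$ to be altered
by a monomial. In \S 3 we show that the leading coefficient is a monomial
multiple of $\psi_R$, and the theorem follows.

\section{Theta products and the modular inversion}

The functions $\varphi_m$ are Jacobi forms. We need only one of their standard
functional equations, and we recall its proof.

\begin{lemma}\label{lem-S}
The coefficient $\varphi=\varphi_m$ satisfies
\begin{equation}\label{eq-S}
\varphi\Bigl(-\frac1\tau,\frac\gz\tau\Bigr)
=\tau^{12}e^{\pi i m(\gz,\gz)/\tau}\varphi(\tau,\gz).
\end{equation}
\end{lemma}

\begin{proof}
The isometry $S(x_1,x_2,\gz,x_3,x_4)=(x_2,-x_1,\gz,-x_4,x_3)$ of $L$ has
determinant $1$, and
$$
S\pr(Z)=\tau\pr(Z'),\qquad
Z'=\Bigl(\omega-\frac{(\gz,\gz)}{2\tau},\ \frac\gz\tau,\ -\frac1\tau\Bigr).
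$$
It belongs to $\Orth^+(L)$, since $Z'=Z$ for $Z=(i,0,i)$. Hence
$\Phi_{12}(Z')=\tau^{12}\Phi_{12}(Z)$. Now compare the coefficients of $s^m$.
\end{proof}

\begin{proposition}\label{prop-rigid}
Let $R\ne\emptyset$, $a\in\RR$ and $b\in N\otimes\RR$. Suppose that
$\varphi=q^ar^b\psi_R$ satisfies \eqref{eq-S} for some $m$. Then $a=0$ and
$b=0$, the rank of $R$ is $24$, and every irreducible component of $R$ has
Coxeter number $m$.
\end{proposition}

\begin{proof}
The classical inversion formulae
$$
\eta(-1/\tau)=\sqrt{\tau/i}\;\eta(\tau),\qquad
\vartheta(-1/\tau,z/\tau)=-i\sqrt{\tau/i}\;e^{\pi iz^2/\tau}\vartheta(\tau,z)
$$
give
$$
\psi_R\Bigl(-\frac1\tau,\frac\gz\tau\Bigr)
=(-i)^{|R_+|}\tau^{12}e^{\pi iQ(\gz)/\tau}\psi_R(\tau,\gz),
\qquad Q(\gz)=\sum_{v\in R_+}(v,\gz)^2.
$$
We substitute this in \eqref{eq-S} and cancel $\tau^{12}\psi_R\not\equiv0$. The
result is $e^{2\pi iE}=(-i)^{|R_+|}$, where
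$$
E=a\Bigl(\tau+\frac1\tau\Bigr)+(b,\gz)\Bigl(1-\frac1\tau\Bigr)
+\frac{m(\gz,\gz)-Q(\gz)}{2\tau}.
$$
So $E$ is constant on the connected set $\HH\times(N\otimes\CC)$. Its three
terms are homogeneous in $\gz$ of degrees $0$, $1$ and $2$. Therefore $a=0$,
$b=0$ and
\begin{equation}\label{eq-Q}
\sum_{v\in R_+}(v,\gz)^2=m(\gz,\gz).
\end{equation}

As $R\ne\emptyset$, we have $m>0$, and by \eqref{eq-Q} no non-zero real vector
is orthogonal to $R$. Finally, let $R'$ be an irreducible component of $R$.
Summing \eqref{eq-Q} over an orthonormal basis of the real span of $R'$ gives
$|R'|=m\rank R'$. The Coxeter number of $R'$ equals $|R'|/\rank R'$
\cite[Ch.~V, \S 6.2]{Bou}, so it is $m$.
\end{proof}

\noindent
{\bf Remark.} The link between \eqref{eq-Q} and the modularity of theta products
is known from \cite[\S 6]{B3} and \cite[Corollary 2.3]{G1}. There the identity
comes first and serves to prove modularity. We argue in the opposite direction.
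For Niemeier lattices, \eqref{eq-Q} and its consequences for $R$ are due to
Venkov \cite{V}.

\section{The Leech product at a Niemeier cusp}

\noindent
{\bf 3.1. The choice of the Weyl vector.}
Let $W$ be the group generated by the reflections
$\sigma_\alpha(x)=x+\ip x\alpha\alpha$ in the roots of $M$. It preserves $V^+$,
and it is a subgroup of $\Orth^+(L)$. For $w\in W$ we have
$P_{w\rho_0}(Z)=P_{\rho_0}(w^{-1}Z)$ and
$\Phi_{12}(w^{-1}Z)=\pm\Phi_{12}(Z)$. Hence
\begin{equation}\label{eq-orbit}
\Phi_{12}=\pm P_\rho\qquad\text{for every }\rho\in W\rho_0.
\end{equation}
We shall take an extremal point of this orbit. This is the usual way to find a
Weyl chamber adjacent to a given cusp; such chambers also underlie Borcherds'
treatment of the deep holes of $\Lambda$ in \cite{B1}.

\begin{lemma}\label{lem-min}
There are a vector $\rho\in W\rho_0$ and a system of positive roots
$R_+\subset R$ for which $\Delta_+(\rho)$ consists exactly of the vectors
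\begin{enumerate}
\item[(i)] $[0,-v,0]$ with $v\in R_+$;
\item[(ii)] $[n,\ell,0]$ with $n>0$ and $\ell\in R\cup\{0\}$;
\item[(iii)] $[n,\ell,m]$ with $m>0$ and $2nm-(\ell,\ell)\ge-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We order pairs of integers lexicographically. Every $[A,B,C]\in W\rho_0$ lies in
$\overline{V^+}$, so $A$ and $C$ are non-negative integers. Choose
$\rho=[A,B,C]$ in the orbit so that the pair $(C,A)$ is minimal. We claim that
$$
(m,n)\ge(0,0)\qquad\text{for all }\alpha=[n,\ell,m]\in\Delta_+(\rho).
$$
This is clear if $\alpha\in\overline{V^+}$. Otherwise $\alpha$ is a root with
$k=\ip\alpha\rho>0$. Then $\sigma_\alpha(\rho)=\rho+k\alpha$ lies in the orbit,
so $(C+km,A+kn)\ge(C,A)$, and the claim follows.

No root is orthogonal to $\rho$. Hence, for each non-zero $\alpha\in M$ of norm
at least $-2$, exactly one of $\pm\alpha$ lies in $\Delta_+(\rho)$. If
$(m,n)\ne(0,0)$, the claim shows that it is the one with $(m,n)>(0,0)$. Since
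$[n,\ell,0]$ has norm $-(\ell,\ell)$, this gives (ii) and (iii). The remaining
vectors are $[0,-v,0]$ with $v\in R$, and
$\ip{[0,-v,0]}{\rho}=(v,B)\ne0$. So $R_+=\{v\in R\mid (v,B)>0\}$ is a system of
positive roots, and we obtain (i).
\end{proof}

\medskip
\noindent
{\bf 3.2. Proof of Theorem \ref{thm-main}.}
Take $\rho=[A,B,C]$ and $R_+$ from Lemma \ref{lem-min}. Since $c(-1)=1$ and
$c(0)=24$, the factors of $P_\rho$ of types (i) and (ii) form precisely the
product in \eqref{eq-psi}. Thus \eqref{eq-orbit} reads
\begin{equation}\label{eq-prod}
\Phi_{12}=\pm\, q^ar^b\,\psi_R\;s^C
\prod_{m>0}\ \prod_{n\in\ZZ,\ \ell\in N}
(1-q^nr^\ell s^m)^{c(nm-(\ell,\ell)/2)},
\end{equation}
where $a=A-1-|R|/24$ and $b=B-\rho_R$. Every term of the double product other
than $1$ contains a positive power of $s$. Therefore $\varphi_m=0$ for $m<C$,
and
$$
\varphi_C=\pm\, q^ar^b\,\psi_R.
$$
This is an equality of holomorphic functions, because both sides have the same
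Fourier series. By Lemma \ref{lem-S} and Proposition \ref{prop-rigid} we have
$a=0$, $b=0$, $\rank R=24$, and all components of $R$ have Coxeter number $h=C$.
Hence $\varphi_h=\pm\psi_R$.

Another choice of $R_+$ replaces some of the roots $v$ by $-v$. As $\vartheta$
is odd in $z$, each replacement changes the sign of $\psi_R$. \qed

\medskip
\noindent
{\bf 3.3. Higher coefficients and the holy constructions.}
With $a=0$, $b=0$ and $C=h$, formula \eqref{eq-prod} is the whole product
expansion at the cusp of $N$ found in \cite[\S 3]{G1}. In particular we recover
the next Fourier--Jacobi coefficients.

\begin{corollary}
Put $X_m(\tau,\gz)=\sum_{n\in\ZZ,\,\ell\in N}c(nm-(\ell,\ell)/2)\,q^nr^\ell$, so
that $X_1=\eta^{-24}\sum_{\ell\in N}q^{(\ell,\ell)/2}r^\ell$. Then
$$
\Phi_{12}=\pm\,\psi_R\,s^h\Bigl(1-X_1s
+\bigl(\tfrac12X_1^2-\tfrac12X_1(2\tau,2\gz)-X_2\bigr)s^2+\dots\Bigr).
$$
\end{corollary}

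\begin{proof}
The logarithm of the double product in \eqref{eq-prod} is
$-\sum_{k,m\ge1}k^{-1}X_m(k\tau,k\gz)s^{km}$.
\end{proof}

The equations $a=0$, $b=0$ and $C=h$ also identify the extremal vector.

\begin{corollary}\label{cor-holy}
The vector chosen in Lemma \ref{lem-min} is $\rho=[h+1,\rho_R,h]$. In particular
$\rho_R\in N$, $(\rho_R,\rho_R)=2h(h+1)$ and
$\rho^\perp/\ZZ\rho\cong\Lambda(-1)$, where $\rho^\perp$ is taken in $M$.
\end{corollary}

\begin{proof}
We have $|R|=24h$, so $A=h+1$. The vector $\rho$ lies in $W\rho_0$, so it is an
isotropic vector of $M$ with $\rho^\perp/\ZZ\rho\cong\rho_0^\perp/\ZZ\rho_0$.
\end{proof}

\noindent
{\bf Remark.} Corollary \ref{cor-holy} is the Lorentzian form of the ``holy
constructions'' of Conway and Sloane \cite{CS}, proved uniformly by Borcherds
\cite{B1}. One could import the coordinates of $\rho$ from that theory, or
compute them from Conway's description of the simple roots of $M$ \cite{C}
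together with \cite{V}. Proposition \ref{prop-rigid} makes both detours
unnecessary.

\end{document}
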